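\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ovk}{\overline K}
\newcommand{\ovu}{\overline U}
\newcommand{\ovx}{\overline X}
\newcommand{\m}{\mathfrak m}
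\newcommand{\so}{\mathscr O}
\newcommand{\sss}{\mathscr S}
\newcommand{\sd}{\mathscr D}
\newcommand{\sx}{\mathscr X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Integral syntomic cohomology]{Integral syntomic cohomology and regulators for varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the syntomic cohomology of Nekov\'a\v{r} and Nizio{\l} has a version with $\Z_p$-coefficients, defined for every variety over a $p$-adic field and every twist. It is a Bloch--Ogus theory with Chern classes and a period map to \'etale cohomology. On semistable pairs it is exactly the cohomology of truncated $p$-adic nearby cycles, hence integral log-syntomic cohomology in the Fontaine--Messing range. It satisfies cdh descent and tame descent, and we prove that no such theory can satisfy $h$-descent. As an application, syntomic cohomology groups over a local field carry functorial lattices that contain the values of the regulators.

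Resolution of singularities in mixed characteristic is not used. The main geometric input is that a curve in characteristic $p$ has $p$-cohomological dimension one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this article we construct syntomic cohomology with $\Z_p$-coefficients for arbitrary varieties over $p$-adic fields. We identify its rationalization with the theory of Nekov\'a\v{r} and Nizio{\l} and deduce that syntomic regulators are integral. Nothing is assumed about the prime $p$, the twist, the ramification of the field, or the reduction of the variety.

\subsection{Statement of the main result}
Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$ and perfect residue field $k$. Syntomic cohomology goes back to Fontaine and Messing \cite{FM} and, in its logarithmic form, to Kato \cite{Ka2}. It is attached to a model. Let $\ovu$ be log-smooth over $V$, and let $j:U\to\ovu$ be the locus where the log-structure is trivial. On the special fiber $i:\ovu_0\to\ovu$ there are complexes $\sss_n(r)$ built from crystalline cohomology modulo $p^n$. By the work of Kato, Kurihara and Tsuji \cite[Theorem 5.1]{Ts2},
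\begin{equation}\label{tsuji}
\sss_n(r)\simeq\tau_{\leq r}i^*\R j_*\Z/p^n(r),\qquad 0\leq r\leq p-2.
\end{equation}
For larger $r$ and semistable $\ovu$ the two sides differ by bounded torsion \cite{CN}. It is then the right hand side that behaves well integrally: it underlies the $p$-adic Tate twists of Sato \cite{Sa}, and it reappears in the prismatic theory \cite{BM}.

Nekov\'a\v{r} and Nizio{\l} \cite[Theorem A]{NN} got rid of the model at the price of inverting $p$. They extended rational log-syntomic cohomology, by $h$-descent, to a theory $\RG_{\syn}(X_h,r)$ on all varieties over $K$ or $\ovk$. Its later description as absolute $p$-adic Hodge cohomology \cite{DN} and the analytic theory of \cite{Ha} are rational as well. The method cannot keep the torsion, because the $h$-sheafification of \eqref{tsuji} is simply $\Z/p^n(r)$. The integral complexes of Bhatt and Lurie \cite{BL} are defined for all schemes, but on a $K$-variety they too compute \'etale cohomology.

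We prove the following integral form of \cite[Theorem A]{NN}.

\begin{thmx}\label{main}
Let $L$ be $K$ or $\ovk$. To every variety $X$ over $L$ one can attach functorially a graded $E_\infty$ $\Z_p$-algebra $\RG_{\syn}(X,\Z_p(*))$, derived $p$-complete in each twist, with the following properties. We write $\RG_{\syn}(X,\Z/p^n(r))$ for its reduction modulo $p^n$.
\begin{enumerate}
\item For every semistable pair $(U,\ovu)$ over $L$ and all $r\geq0$, $n\geq1$, there is a natural quasi-isomorphism
\[
\RG(\ovu_{0,\et},\tau_{\leq r}i^*\R j_*\Z/p^n(r))\xrightarrow{\sim}\RG_{\syn}(U,\Z/p^n(r)).
\]
For $L=K$ the same holds whenever $\ovu$ is fine, saturated, proper and log-smooth over the ring of integers of a finite extension of $K$.
\item It satisfies cdh descent and descent for tame \'etale coverings.
\item It is represented by an oriented motivic ring spectrum and is a Bloch--Ogus cohomology theory.
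\item For $L=K$, the group $H^i_{\syn}(\Spec K,\Z_p(r))$ is $H^i(G_K,\Z_p(r))$ if $r\geq1$, and $H^i(G_k,\Z_p)$ if $r=0$.
\item There is a multiplicative period map
\[
\rho_{\syn}:\RG_{\syn}(X,\Z_p(r))\to\RG(X_{\et},\Z_p(r)).
\]
It is bijective on $H^i$ for $i\leq r$ and injective on $H^{r+1}$. It is a quasi-isomorphism if $r\geq\dim X+1$, and already if $r\geq\dim X$ when $L=\ovk$. The same holds modulo $p^n$.
\item There is a natural quasi-isomorphism
\[
\RG_{\syn}(X,\Z_p(r))\otimes\Q\simeq\RG_{\syn}(X_h,r),
\]
compatible with products and with period maps.
\item There are Chern classes $c^{\syn}_{i,j}:K_j(X)\to H^{2i-j}_{\syn}(X,\Z_p(i))$ that lift both the \'etale Chern classes with $\Z_p$-coefficients and the rational syntomic Chern classes.
\end{enumerate}
\end{thmx}

By (1) and \eqref{tsuji}, for $r\leq p-2$ the log-syntomic cohomology of $(U,\ovu)$ modulo $p^n$ depends only on $U$. It is functorial for all morphisms of varieties, whether or not they extend to the models.

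Two features of the rational theory are absent from the list: $h$-descent and the syntomic descent spectral sequence. Neither can be had integrally, already for $r=0$.

\begin{proposition}\label{nogo}
Let $C$ be a presheaf of complexes on $K$-varieties whose restriction to semistable pairs is integral log-syntomic cohomology of twist $0$, that is, $(U,\ovu)\mapsto\RG(\ovu_{0,\et},\Z_p)$.
\begin{enumerate}
\item $C$ does not satisfy descent for finite Galois coverings.
\item Assume that $k$ is algebraically closed and $\mu_p\subset K$. There are no additive functors $H^i_{\mathrm{st}}$, $i\geq0$, on $\Z_p$-representations of $G_K$ such that every smooth projective $X$ has a spectral sequence
\[
E_2^{i,j}=H^i_{\mathrm{st}}(H^j(X_{\ovk,\et},\Z_p))\Longrightarrow H^{i+j}C(X).
\]
\end{enumerate}
\end{proposition}

Without $h$-descent one loses the formal reason for uniqueness. We do not claim that our theory is the only extension of log-syntomic cohomology with the above properties. Nor do we prove (1) for regular models that fail to be log-smooth.

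\subsection{Construction of integral syntomic cohomology}
Since a variety need not have a good model, we use all models at once:
\begin{equation}\label{def}
\RG_{\syn}(X,\Z/p^n(r)):=\colim_{j:X\to\ovx}\RG(\ovx_{0,\et},\tau_{\leq r}i^*\R j_*\Z/p^n(r)),
\end{equation}
where $\ovx$ runs through proper schemes over the ring of integers of $L$.

Colimits of this shape are familiar. They compute strongly \'etale and tame cohomology, by H\"ubner \cite{Hu1}, \cite[Corollary 5.7]{Hu2} and by Merici--R\"ulling--Saito \cite[Theorem 1]{MRS1}. The latter authors use this to find lattices in the cohomology of the structure sheaf \cite{MRS2}. The idea of truncating Tate twists in the tame topology of H\"ubner--Schmidt \cite{HS} is due to L\"uders \cite{Lu}. The closest earlier result is in characteristic $p$: assuming resolution of singularities, Merici \cite{Me} proved analogs of (1) and (3) for tame motivic cohomology, building on \cite{HS} and \cite{Ko}. He also suggested that there should be a tame version of syntomic cohomology.

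The difficulty is to compute \eqref{def} when regular models are not known to be cofinal. We define it for any separated morphism $X\to S$ and reduce the homotopy property and the formula for $\PP^1$ to a strictly henselian valuation ring as base. Such reductions are standard in the study of cdh sheaves \cite{EM}, \cite{BEM}. Over this base every model of a line has a closed fiber of dimension at most $1$. So syntomic cohomology vanishes above degree $r+1$, and therefore injects into \'etale cohomology. Both formulas can then be read off from the \'etale ones.

\subsection{Comparison with log-syntomic cohomology}
To prove (1) we reach a log-smooth chart from an affine space by a chain of modifications with fibers of dimension at most $1$. By induction on the dimension, the failure of (1) is supported at closed points. It is then visible in global cohomology, as in Deligne's proof of constructibility \cite{Del}, and the bound on the cohomological dimension of curves shows that it vanishes.

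For (6), property (3) implies that our theory acquires $h$-descent once $p$ is inverted. This brings us back to semistable pairs, where we combine (1) with the theorem of Colmez and Nizio{\l} \cite{CN}. As a byproduct, \eqref{def} gives a definition of $\RG_{\syn}(X_h,r)$ in which neither crystalline cohomology nor period rings appear.

\subsection{$p$-adic regulators}
Theorem \ref{main} has the following consequence.

\begin{thmx}\label{lattices}
Let $K$ be finite over $\Q_p$ and let $X$ be a variety over $K$. Then $H^i_{\syn}(X,\Z_p(r))$ is the sum of a finite free $\Z_p$-module and a group killed by a power of $p$. Its image in $H^i_{\syn}(X_h,r)$ is a lattice. These lattices are stable under pullbacks and products, and they contain the values of all syntomic Chern class maps.
\end{thmx}

The torsion subgroup is finite if $i\leq r+1$ or $r>\dim X$. We have not been able to prove that it is finite in general.

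\subsection{Notation and Conventions}
All schemes are quasi-compact and quasi-separated. For a scheme $S$, we write $i:S_0\to S$ for the closed subscheme $p=0$. A variety is a reduced separated scheme of finite type over a field. Semistable pairs over $K$ and $\ovk$ are those of \cite[\S2.3]{NN}. Discrete valuation rings carry the log-structure of the closed point.

Complexes are objects of derived $\infty$-categories, and $D^{\leq r}$, $D^{>r}$ refer to cohomological degrees. Cohomology of schemes is \'etale unless we say otherwise. We put $\Lambda=\Z/p^n$.

\section{Preliminaries}
We first recall the local structure of relative Riemann--Zariski spaces. We then derive from it the vanishing criteria used throughout the article.

\subsection{Pairs and their models}
A \emph{pair} $(X,S)$ is a separated morphism $j:X\to S$ in which $X$ is a $\Q$-scheme. Morphisms of pairs are commutative squares. In the affine case we write rings in place of their spectra.

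A \emph{model} of $(X,S)$ is a proper $S$-scheme $\ovx$ with an $S$-morphism $X\to\ovx$. The category of models has finite limits, so it is cofiltered. A model is \emph{dense} if $X\to\ovx$ is affine and schematically dominant. There is at most one morphism from a dense model to any other model. Every separated morphism is an affine morphism followed by a proper one \cite[Theorem 1.1.3]{Te}. Taking products and schematic images, we see that dense models are cofinal. Their limit is the Riemann--Zariski space $RZ(X,S)$.

A pair $(A,A^+)$ is \emph{local} if $A$ is a local ring, with maximal ideal $\m$ and residue field $F$, and $A^+\subset A$ is the preimage of a valuation ring $R$ of $F$. Then $A$ is the localization of $A^+$ at $\m$. We keep the letters $\m$, $F$, $R$ for these objects. A local pair is \emph{strict} if $A^+$ is strictly henselian with residue characteristic $p$. It is \emph{valuative} if it is strict and $A$ is a valuation ring; in this case $A^+$ is a valuation ring too.

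\begin{theorem}[{Temkin \cite[Proposition 2.2.1]{Te}}]\label{temkin}
For $z\in RZ(X,S)$, the rings $A=\colim_{\ovx}(j_*\so_X)_z$ and $A^+=\colim_{\ovx}\so_{\ovx,z}$ form a local pair, and $A$ is a local ring of $X$.
\end{theorem}

\begin{lemma}\label{local}
Let $(A,A^+)$ be a local pair.
\begin{enumerate}
\item $\Spec A^+$ is an initial object among the models.
\item Let $A^+\to B^+$ be a local ind-\'etale map of local rings and put $B=A\otimes_{A^+}B^+$. Then $(B,B^+)$ is a local pair. If $A$ is a valuation ring, so is $B$.
\item If $A^+$ is henselian, so is $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\ovx$ be a model. The point $\Spec F\to\ovx$ extends to $\Spec R$. An affine open containing the image of the closed point of $\Spec R$ contains the images of $\Spec R$ and $\Spec A$. Since $A^+=A\times_FR$, we get a section $\Spec A^+\to\ovx$. It is unique by density.

(2) As $\m$ is an $A$-module, $\m\otimes_{A^+}B^+$ is an ideal of both $B^+$ and $B$. The quotient of $B^+$ is local and ind-\'etale over $R$, hence a valuation ring \cite[0ASJ]{St}. The quotient of $B$ is its fraction field. The elements of $1+\m B^+$ are units, so $B$ is local. It is ind-\'etale over $A$, which gives the last claim.

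(3) The pair $(A^+,\m)$ is henselian, and this property depends only on the non-unital ring $\m$ \cite[09XI]{St}.
\end{proof}

Take a geometric point of $RZ(X,S)$ over $S_0$. Theorem \ref{temkin} gives a local pair, and strict henselization turns it into a strict one by Lemma \ref{local}. We call the result a \emph{strict localization} of $(X,S)$. It is the limit over the dense models of the pairs $(X\times_{\ovx}\Spec\so^{sh}_{\ovx,z},\Spec\so^{sh}_{\ovx,z})$.

\subsection{Riemann--Zariski sheaves}
\begin{definition}\label{rz}
An \emph{RZ-sheaf} is a contravariant functor $\Phi$, from the pairs over a fixed pair to complexes of $\Lambda$-modules, which is uniformly bounded below and satisfies the following conditions.
\begin{enumerate}
\item[(a)] $\Phi(X,S)\xrightarrow{\sim}\Phi(X,\ovx)$ for every model $\ovx$.
\item[(b)] $\Phi$ takes cofiltered limits of pairs with affine transition maps to colimits.
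\item[(c)] For every $(X,S)$, the presheaf $W\mapsto\Phi(X_W,W)$ on $S_{\et}$ is a sheaf supported on $S_0$.
\end{enumerate}
\end{definition}

Cones of maps of RZ-sheaves are RZ-sheaves. So are totalizations of cosimplicial RZ-sheaves with a common lower bound. If $Y\to X$ is separated and $\Phi$ is an RZ-sheaf over $(X,S)$, so is $(X',S')\mapsto\Phi(X'\times_XY,S')$. Using the model $S\amalg S$, we see that an RZ-sheaf takes finite disjoint unions in the first variable to products.

\begin{lemma}\label{stalks}
Let $\Phi$ be an RZ-sheaf.
\begin{enumerate}
\item If $\Phi$ vanishes on the strict localizations of $(X,S)$, then $\Phi(X,S)=0$.
\item If $S$ is henselian local with residue characteristic $p$, it suffices in (1) to consider the strict localizations over the closed point.
\item If $\Phi$ satisfies cdh descent in the first variable and vanishes on valuative pairs, then $\Phi=0$.
\end{enumerate}
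\end{lemma}
\begin{proof}
Let $Z$ be $S_0$ in case (1) and the closed point in case (2). For a dense model $\ovx$, let $\Phi_{\ovx}$ be the complex of sheaves on $\ovx_0$ given by (c). By (a), together with proper base change in case (2), we have $\Phi(X,S)\simeq\RG(\ovx_Z,\Phi_{\ovx})$.

By \cite[VI, 8.7]{SGA4}, the complex $\Phi(X,S)$ is therefore the cohomology of the limit of the topoi $\ovx_{Z,\et}$, with values in the colimit of the pullbacks of the $\Phi_{\ovx}$. This limit is a coherent topos, so it has enough points \cite[VI, 9.0]{SGA4}. Its points are the compatible systems of geometric points. By (b), the stalks are the values of $\Phi$ on the strict localizations. This proves (1) and (2).

For (3), let $X$ first be the spectrum of a valuation ring. The strict localizations of $(X,S)$ are valuative by Lemma \ref{local}(2), so $\Phi(X,S)=0$ by (1). In general $\Phi(-,S)$ is a bounded below cdh sheaf on $X$. Henselian valuation rings form a conservative family of points for the cdh topology \cite{GK}, \cite{EHIK}. By (b) the stalks are the values on these rings, and they vanish.
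\end{proof}

\begin{lemma}\label{cd}
Let $S$ be strictly henselian local with residue characteristic $p$. Let $C\to S$ be proper, with closed fiber of dimension at most $d$. Then $H^q(C_0,\mathscr F)=0$ for $q>d$ and every sheaf of $\Lambda$-modules $\mathscr F$.
\end{lemma}
\begin{proof}
By proper base change we may pass to the closed fiber. A scheme of finite type over a separably closed field of characteristic $p$ has $p$-cohomological dimension at most its dimension \cite[X, 5.2]{SGA4}.
\end{proof}

\section{Syntomic cohomology}
Here we define syntomic cohomology for arbitrary pairs, establish its formal properties, and compute it for log-smooth pairs. At the end we specialize to varieties.

\subsection{Syntomic cohomology of pairs}
For a pair $(X,S)$ and $r\in\Z$, put $\Psi(r)=i^*\R j_*\Lambda(r)$ and
\begin{gather*}
E_r(X,S)=\RG(S_0,\Psi(r)),\qquad N_r(X,S)=\RG(S_0,\tau_{\leq r}\Psi(r)),\\
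\Syn_r(X,S)=\colim_{\ovx}N_r(X,\ovx).
\end{gather*}
The colimit is over the models. Models can be pulled back along morphisms of pairs, so $\Syn_r$ is a functor. It vanishes for $r<0$. Since $D^{\leq r}\otimes^LD^{\leq s}\subset D^{\leq r+s}$, the complexes $N_*$ and $\Syn_*$ form graded $E_\infty$ algebras.

Proper base change gives $E_r(X,S)\simeq E_r(X,\ovx)$ for every model. We obtain multiplicative maps
\[
N_r\longrightarrow\Syn_r\xrightarrow{\ \rho\ }E_r.
\]
If $S$ is proper over a henselian local ring of residue characteristic $p$, then $E_r(X,S)=\RG(X,\Lambda(r))$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item The cones of $N_r\to\Syn_r$ and of $\rho$ lie in $D^{>r}$.
\item For a strict local pair, $\Syn_r(A,A^+)\simeq\tau_{\leq r}\RG(F,\Lambda(r))$.
\item $E_r$ and $\Syn_r$ are RZ-sheaves.
\end{enumerate}
\end{proposition}
\begin{proof}
The cone of $N_r\to E_r$ is $\RG(S_0,\tau_{>r}\Psi(r))$, which lies in $D^{>r}$. Passing to the colimit, we get the same for $\rho$. Both maps are thus bijective on $H^{\leq r}$ and injective on $H^{r+1}$, and so is $N_r\to\Syn_r$. This is (1). Claim (2) follows from Lemma \ref{local}(1),(3).

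For (3), conditions (b) and (c) are standard for $E_r$ and $N_r$, and we have seen (a) for $E_r$. Condition (a) for $\Syn_r$ holds because the models over a given one are cofinal.

Every model is a cofiltered limit, along closed immersions, of finitely presented ones \cite[09ZR]{St}. As $N_r$ satisfies (b), the colimit defining $\Syn_r$ may be taken over finitely presented models. If $(X,S)=\lim(X_\alpha,S_\alpha)$, the category of these is the filtered colimit of the corresponding categories for the $(X_\alpha,S_\alpha)$. Hence $\Syn_r$ satisfies (b).

Let $W\to S$ be \'etale. We claim that the pullbacks $\ovx_W$ of the dense models of $(X,S)$ are cofinal among the models of $(X_W,W)$. Let $\overline W$ be a finitely presented model of $(X_W,W)$ and let $z$ be a point of $\lim\ovx_W$. By Theorem \ref{temkin} and Lemma \ref{local}(2), the limit of the localizations at $z$ is a local pair $(B,B^+)$. By Lemma \ref{local}(1), the map $\Spec B\to\overline W$ extends to $\Spec B^+$. This extension spreads out to a neighborhood of $z$ in some $\ovx_W$, compatibly with the map from $X_W$. Such local extensions agree on overlaps by density. By quasi-compactness, finitely many of them cover a sufficiently fine $\ovx_W$, and we get $\ovx_W\to\overline W$. An arbitrary model is closed in a finitely presented one, and the map factors through it by density. This proves the claim.

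Consequently $\Syn_r(X_W,W)$ is the cohomology of $W_0$ with values in the colimit of the derived direct images, from $\ovx_0$ to $S_0$, of the complexes $\tau_{\leq r}\Psi(r)$. This gives (c).
\end{proof}

Let us write $\Syn_{r,n}$ when $n$ varies.

\begin{lemma}\label{bockstein}
The sequence $0\to\Z/p^m\to\Z/p^{n+m}\to\Z/p^n\to0$ induces a distinguished triangle $\Syn_{r,m}\to\Syn_{r,n+m}\to\Syn_{r,n}$.
\end{lemma}
\begin{proof}
By Lemma \ref{stalks}(1) and Proposition \ref{basic}(2), it suffices that $H^r(F,\Z/p^{n+m}(r))\to H^r(F,\Z/p^n(r))$ be surjective for every field $F$ of characteristic $0$. The target is generated by symbols, by the theorem of Rost and Voevodsky \cite{Vo}.
\end{proof}

\subsection{Descent}
We begin with a form of proper base change; compare \cite{Hu2}.

\begin{proposition}\label{pbc}
Let $(A,A^+)$ be a strict local pair and let $Y$ be proper over $A$. Then $\Syn_r(Y,A^+)\xrightarrow{\sim}\Syn_r(Y_F,A^+)=\Syn_r(Y_F,R)$.
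\end{proposition}
\begin{proof}
The equality holds because $\Spec R$ is a model. We apply Lemma \ref{stalks}(2) to the cone of $\Syn_r(-,-)\to\Syn_r(-\otimes_AF,-)$. Let $(B,B^+)$ be a strict localization of $(Y,A^+)$ such that $A^+\to B^+$ is local.

For a dense model $\overline Y$, the map $Y\to\overline Y\otimes_{A^+}A$ is affine and proper, hence finite. So $B$ is integral over its subring $B'=B^+\otimes_{A^+}A$. Since $\m$ is an $A$-module, $\m B'=\m B^+$, and this ideal does not contain $1$. By integrality $\m B\neq B$.

Thus $\m B$ lies in the maximal ideal of $B$, and $(B/\m B,B^+/\m B)$ is a strict local pair with the same residue field as $(B,B^+)$. Moreover $\Spec B^+/\m B$ is a model of $(B/\m B,B^+)$. By Proposition \ref{basic}(2), the cone vanishes on $(B,B^+)$.
\end{proof}

Let $(X,S)$ be a pair and $Y\to X$ a separated \'etale covering. We call it \emph{tame} if, for every strict local pair $(F,R)$ over $(X,S)$ with $F$ a field, $Y_F$ has a point over a finite extension of degree prime to $p$ (cf.\ \cite{HS}).

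\begin{theorem}\label{descent}
For fixed $S$, the functor $\Syn_r(-,S)$ satisfies cdh descent and descent for tame coverings.
\end{theorem}
\begin{proof}
In each case the failure of descent, viewed after all base changes, is an RZ-sheaf. By Lemma \ref{stalks}(1) we may assume that $(X,S)=(A,A^+)$ is strict local.

In an abstract blow-up square all four schemes are proper over $A$. By Proposition \ref{pbc} we may replace $A$ by $F$, and over a field the square is degenerate.

Consider a Nisnevich square, given by an open $U\subset X$ and a separated \'etale map $Y\to X$ that is an isomorphism over $X\setminus U$. If $U=X$, there is nothing to prove. Otherwise $Y$ has a section, since $A$ is henselian. Then $Y=X\amalg Y'$ with $Y'$ lying over $U$, and the claim follows from additivity. This proves cdh descent.

Next let $X'\to X$ be a Galois covering whose group $G$ has order prime to $p$. We claim that
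\begin{equation}\label{galois}
\Syn_r(X,S)\simeq\Syn_r(X',S)^G.
\end{equation}
As before we reduce to $(X,S)=(F,R)$. The dense models of $(X',R)$ are finite over $R$, so $\Syn_r(X',R)=\tau_{\leq r}\RG(X',\Lambda(r))$. Taking $G$-invariants is exact, and \eqref{galois} follows for all pairs.

Finally let $Y\to X$ be tame, and let $\Phi$ be the cone of the map from $\Syn_r$ to the totalization over the \v{C}ech nerve. Over a strict local pair, $Y_F$ has a point in an extension $F'/F$ of degree prime to $p$. This extension is Galois, because the absolute Galois group of $F$ has a normal pro-$p$ Sylow subgroup with abelian quotient. Let $G$ be its group and let $A'$ be the corresponding finite \'etale $A$-algebra. The covering has a section over $A'$, so $\Phi(A',A^+)=0$. By \eqref{galois}, $\Phi(A,A^+)=\Phi(A',A^+)^G=0$.
\end{proof}

\subsection{Homotopy property and the projective line}
Kummer theory gives a natural map $\so(X)^*[-1]\to E_1(X,S)$. Its source lies in $D^{\leq1}$ and the cone of $\rho$ lies in $D^{>1}$. So it lifts uniquely to $\Syn_1$, compatibly in $n$. By Zariski descent we obtain a first Chern class
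\[
c_1:\RG(X_{\mathrm{Zar}},\Gm)[-1]\to\Syn_1(X,S)
\]
lifting the \'etale one. Put $c=c_1(\so(1))$.

\begin{theorem}\label{line}
For every pair $(X,S)$ and every $r\in\Z$, pullback and multiplication by $c$ give quasi-isomorphisms
\[
\Syn_r(X,S)\xrightarrow{\sim}\Syn_r(\Af^1_X,S),\qquad
\Syn_r(X,S)\oplus\Syn_{r-1}(X,S)[-2]\xrightarrow{\sim}\Syn_r(\PP^1_X,S).
\]
\end{theorem}
\begin{proof}
The two cones are RZ-sheaves with cdh descent. By Lemma \ref{stalks}(3) we may assume that $(X,S)=(A,A^+)$ is valuative.

Let $Y$ be $\Af^1_A$ or $\PP^1_A$. A dense model of $(Y,A^+)$ is an integral scheme, dominant and of finite type over the valuation ring $A^+$. Its generic fiber has dimension at most $1$, hence so does its closed fiber \cite[00QK]{St}. By Lemma \ref{cd}, $\Syn_r(Y,A^+)\in D^{\leq r+1}$. Together with Proposition \ref{basic}(1), this shows that
\[
\rho:H^q\Syn_r(Y,A^+)\to H^q(Y,\Lambda(r))
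\]
is injective for every $q$.

For $Y=\Af^1_A$, restriction to the zero section is bijective on \'etale cohomology. It is therefore injective on syntomic cohomology. It is also left inverse to the pullback, which proves the first claim.

For $Y=\PP^1_A$ we have
\[
H^q(Y,\Lambda(r))=H^q(F,\Lambda(r))\oplus c\cdot H^{q-2}(F,\Lambda(r-1)).
\]
By Proposition \ref{basic}(2), the cohomology of the source of our map is the first summand for $q\leq r$ together with the second summand for $q\leq r+1$. It remains to see that the image of $\rho$ is no larger. It is zero for $q>r+1$. For $q=r+1$, the first component of a syntomic class is the image of its restriction to $\infty$. This restriction lies in $H^{r+1}\Syn_r(A,A^+)=0$.
\end{proof}

The Mayer--Vietoris triangle for the standard covering of $\PP^1$ now gives
\begin{equation}\label{gm}
\Syn_r(\Gm\times X,S)\simeq\Syn_r(X,S)\oplus\Syn_{r-1}(X,S)[-1].
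\end{equation}

\subsection{Log-syntomic cohomology}
For a pair $(X,S)$, let $\sd_r(X,S)$ be the complex of sheaves on $S_0$ defined by the cones of the maps $N_r(X_W,W)\to\Syn_r(X_W,W)$. It lies in $D^{>r}$, and there is a distinguished triangle
\begin{equation}\label{defect}
N_r(X,S)\to\Syn_r(X,S)\to\RG(S_0,\sd_r(X,S)).
\end{equation}
Let $s$ be a geometric point of $S_0$, and let $(X_{(s)},S_{(s)})$ be the base change to the strict henselization at $s$. Then $N_r(X_{(s)},S_{(s)})\in D^{\leq r}$, so
\begin{equation}\label{defectstalk}
\sd_r(X,S)_s\simeq\tau_{>r}\Syn_r(X_{(s)},S_{(s)}).
\end{equation}

We call $(X,S)$ \emph{pure} if $\sd_r(X,S)=0$ for all $r$. Purity is \'etale local on $S$, and it passes to cofiltered limits with affine transition maps. By \eqref{gm} and \eqref{defectstalk}, if $(X,S)$ is pure then so is $(\Gm\times X,S)$.

\begin{lemma}\label{curve}
Let $(X,S)$ be pure, and let $C$ be a model whose fibers have dimension at most $1$. Assume that the complexes $\sd_r(X,C)$ vanish at the points of $C_0$ that are not closed in their fiber. Then $(X,C)$ is pure.
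\end{lemma}
\begin{proof}
We may assume that $S$ is strictly henselian, with closed point $s\in S_0$. We must show that $\sd=\sd_r(X,C)|_{C_s}$ is zero. By \eqref{defect} and proper base change there is a triangle
\[
N_r(X,C)\to\Syn_r(X,S)\to\RG(C_s,\sd).
\]
The first term lies in $D^{\leq r+1}$ by Lemma \ref{cd}. The second lies in $D^{\leq r}$ by purity. So the third lies in $D^{\leq r}$. It also lies in $D^{>r}$, hence it vanishes.

The cohomology sheaves of $\sd$ have zero stalks at non-closed points. They are therefore direct sums of skyscraper sheaves, and $H^q(C_s,\sd)=\bigoplus_yH^q(\sd_y)$. Thus $\sd=0$.
\end{proof}

Let $O$ be any discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$. Its residue field may be imperfect; the induction below requires this. Let $P$ be a finitely generated saturated monoid with $P^{\gp}$ torsion free, and let $\varpi\in P$. Write $t^u$ for the monomial attached to $u\in P^{\gp}$, and put
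\[
T_P=\Spec O[P]/(t^\varpi-\pi),\qquad U_P=\Spec O[P^{\gp}]/(t^\varpi-\pi).
\]

\begin{theorem}\label{toric}
The pair $(U_P,T_P)$ is pure.
\end{theorem}
\begin{proof}
If $\varpi$ is a unit of $P$, the special fiber is empty. So assume that it is not. If $\varpi=m\varpi'$ with $m\geq1$, then $\varpi'\in P$. We may replace $(O,\pi,\varpi)$ by $(O[z]/(z^m-\pi),z,\varpi')$ without changing the pair. Thus we may assume that $\varpi$ is primitive in $P^{\gp}$.

We argue by induction on the rank $d+1$ of $P^{\gp}$, for all $O$ at once. If $d=0$, the pair is $(O[1/\pi],O)$, which is pure by Proposition \ref{basic}(2). Let $d\geq1$.

\smallskip\noindent
{\bf Step 1:} \emph{for every $P$ of rank $d+1$, the complexes $\sd_r(U_P,T_P)$ vanish at the non-closed points $y$ of the special fiber.}

After localizing $P$, we may assume that $t^u(y)\neq0$ only if $u$ is a unit of $P$. The residue field of $y$ is then generated by the values $t^u(y)$ for $u$ in a basis of the unit group. It is not algebraic over the residue field of $O$. So $t^e(y)$ is transcendental for some element $e$ of this basis.

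Since $P$ is saturated, we can write $P=\Z e\oplus P'$ and $\varpi=ae+\varpi'$. The ring $O'=O[t^{\pm e}]_{(\pi)}$ is a discrete valuation ring with uniformizer $\pi'=\pi t^{-ae}$. The localization $T_P\otimes_{O[t^{\pm e}]}O'$ contains $y$, and it is the scheme $T_{P'}$ attached to $(O',\pi',\varpi')$. We conclude by induction.

\smallskip\noindent
{\bf Step 2:} \emph{the case $P=\N\varpi\oplus\N^d$.}

Here $T_P=\Af^d_O$, and $U_P=\Gm^d$ over $O[1/\pi]$. Let $S=\Af^{d-1}_O$. The pair $(\Gm^{d-1},S)$ is pure by induction, hence so is $(U_P,S)$. Its model $C=\PP^1_S$ is covered by two copies of $T_P$. By Step 1 and Lemma \ref{curve}, $(U_P,C)$ is pure, and so is $(U_P,T_P)$.

\smallskip\noindent
{\bf Step 3:} \emph{the general case.}

We first find a basis $\varpi,e_1,\dots,e_d$ of $P^{\gp}$ inside $P$. Choose $w\in P$ in the interior of the cone spanned by $P$, not proportional to $\varpi$. The lattice $(\Q\varpi+\Q w)\cap P^{\gp}$ has a basis $\varpi,e_1$ with $e_1=a\varpi+bw$ and $b>0$. Adding a multiple of $\varpi$, we arrange that $a\geq0$, so that $e_1$ is interior. Complete to a basis of $P^{\gp}$, and add large multiples of $e_1$ to $e_2,\dots,e_d$. All these elements lie in $P$, by saturation.

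The free monoid on this basis gives a pure pair, by Step 2. One passes from it to $P$ by finitely many steps $Q\mapsto Q_+=(Q+\N u)^{\sat}$ with $u\in P^{\gp}$, and $U=U_P$ does not change. So it suffices to show that purity for $Q$ implies purity for $Q_+$.

Put $Q_-=(Q-\N u)^{\sat}$. The functions $t^{\pm u}$ define finite morphisms from $T_{Q_\pm}$ to the two standard affine lines in $\PP^1_{T_Q}$, and these agree over $\Gm$. So $T_{Q_+}$ and $T_{Q_-}$ glue to a model $C$ of $(U,T_Q)$ that is finite over $\PP^1_{T_Q}$. By Step 1 and Lemma \ref{curve}, $(U,C)$ is pure. Hence $(U,T_{Q_+})$ is pure.
\end{proof}

\begin{corollary}\label{logsmooth}
Let $\ovu$ be a fine saturated log-scheme, log-smooth over $O$, and let $U$ be the locus where its log-structure is trivial. Then $(U,\ovu)$ is pure. Semistable pairs over $K$ and over $\ovk$ are pure.
\end{corollary}
\begin{proof}
By Kato's criterion \cite[3.5]{Ka1}, near a point of the special fiber $\ovu$ is \'etale locally \'etale over $\Spec O[Q]/(t^\varpi-\pi)$. Here $Q$ is fine and saturated, and the torsion subgroup $\Delta$ of $Q^{\gp}$ has order prime to $p$. Write $Q=\Delta\oplus P$, and let $\delta$ be the component of $\varpi$ in $\Delta$. The ring $O[\Delta]$ is \'etale over $O$. So Theorem \ref{toric} applies over its localizations, with the uniformizer $\pi t^{-\delta}$.

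A semistable pair over $K$ is a disjoint union of such pairs. A semistable pair over $\ovk$ is the limit of the base changes of one of them to finite extensions, and these base changes are again saturated and log-smooth.
\end{proof}

\subsection{Arithmetic and geometric syntomic cohomology}
Let $L$ be $K$ or $\ovk$, with ring of integers $V_L$. For a variety $X$ over $L$, define
\[
\RG_{\syn}(X,\Z_p(r))=\holim_n\Syn_{r,n}(X,V_L).
\]
These derived $p$-complete complexes form a graded $E_\infty$ $\Z_p$-algebra. Taking the limit over $m$ in Lemma \ref{bockstein}, we see that the reduction modulo $p^n$ is $\Syn_{r,n}(X,V_L)$, in agreement with \eqref{def}.

If $(U,\ovu)$ is as in Theorem \ref{main}(1), then $\ovu$ is a model of $(U,V_L)$. Corollary \ref{logsmooth} and \eqref{defect} give $N_r(U,\ovu)\simeq\Syn_r(U,\ovu)\simeq\Syn_r(U,V_L)$. This proves part (1) of Theorem \ref{main}. Part (2) follows from Theorem \ref{descent}. Part (3) is the next proposition.

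\begin{proposition}\label{spectrum}
There is an oriented commutative ring spectrum $\EE\in\SH(L)$ such that, for every variety $f:X\to\Spec L$, the spectrum $f^*\EE(r)$ computes $\RG_{\syn}(X,\Z_p(r))$. Together with the associated Borel--Moore homology, it forms a Bloch--Ogus theory.
\end{proposition}
\begin{proof}
On smooth varieties the complexes $\RG_{\syn}(-,\Z_p(r))$ form a graded $E_\infty$ algebra of $\Af^1$-invariant Nisnevich sheaves. By Theorem \ref{line}, multiplication by $c$ identifies each of them, up to a shift by $2$, with the $\PP^1$-loops of the next. These data define a commutative ring spectrum $\EE$. The construction is that of D\'eglise \cite[Appendix B]{NN}; see \cite[\S1]{AI} for the $\infty$-categorical version. The class $c_1$ orients $\EE$.

The cohomology of $f^*\EE(r)$ satisfies cdh descent \cite{Ci}, as does syntomic cohomology. They agree on smooth varieties. By Hironaka's theorem over $L$, they agree on all varieties.

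Put $H^{BM}_i(X,r)=\Hom_{\SH(X)}(\mathbf 1(r)[i],f^!\EE)$. For any oriented ring spectrum, the six operations give the functorialities, localization sequences, cap products, projection formula and duality on smooth varieties required in \cite{BO}; see \cite{De}. The class of a smooth principal divisor is the first Chern class of a trivial bundle, hence zero.

It remains to define the fundamental class of an irreducible variety $X$ of dimension $d$, possibly singular. For $Z$ smooth of dimension $e<d$ we have $H_i^{BM}(Z,d)=H^{2e-i}_{\syn}(Z,\Z_p(e-d))=0$, the twist being negative. By stratification the same holds for all $Z$ of dimension less than $d$. So $H^{BM}_{2d}(X,d)=H^0_{\syn}(X_{\mathrm{sm}},\Z_p(0))$, and we take the class $1$. It is compatible with \'etale pullback.
\end{proof}

\section{Relation with \'etale cohomology and with the rational theory}
This section contains the proofs of parts (4)--(6) of Theorem \ref{main} and of Proposition \ref{nogo}.

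\subsection{The period map}
Since $V_L$ is henselian, $E_r(X,V_L)=\RG(X,\Lambda(r))$. The maps $\rho$ therefore give in the limit a multiplicative map $\rho_{\syn}$. Its cone lies in $D^{>r}$, by Proposition \ref{basic}(1) and because $D^{>r}$ is stable under limits.

\begin{proposition}\label{large}
The map $\rho_{\syn}$ is a quasi-isomorphism if $r\geq\dim X+1$, or if $L=\ovk$ and $r\geq\dim X$.
\end{proposition}
\begin{proof}
The cone of $\rho$ is an RZ-sheaf. Its value on a strict localization of $(X,V_L)$ is $\tau_{>r}\RG(F,\Lambda(r))$. The field $F$ is algebraic over a residue field of $X$, and it contains the maximal unramified extension $L^{nr}$ of $L$. Hence $\mathrm{cd}_pF\leq\dim X+\mathrm{cd}_pL^{nr}$. The last term is at most $1$ for $L=K$, by Lang's theorem, and it is $0$ for $L=\ovk$. Apply Lemma \ref{stalks}(1).
\end{proof}

This proves part (5), and also part (4) for $r\geq1$. For $r=0$, Lemma \ref{local}(1) gives $\Syn_0(K,V)=N_0(K,V)=\RG(G_k,\Lambda)$.

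\begin{remark}
Over $K$ both ranges in (5) are sharp. The map $H^1(G_k,\Z_p)\to H^1(G_K,\Z_p)$ is not surjective. It is a direct summand of $\rho_{\syn}$ in degree $r+1$ for $X=\Gm^r$, and in degree $2r+1$ for $X=\PP^r$.
\end{remark}

\subsection{Rational syntomic cohomology}
\begin{lemma}\label{hdescent}
The presheaf $X\mapsto\RG_{\syn}(X,\Z_p(r))\otimes\Q$ satisfies $h$-descent.
\end{lemma}
\begin{proof}
The unit of $\SH(X)$ is compact, so this presheaf is represented by $\EE\otimes\Q$. An orientable rational ring spectrum is a Beilinson motive \cite[14.2.16]{CD}. Beilinson motives satisfy $h$-descent on quasi-excellent schemes \cite[14.3.4]{CD}.
\end{proof}

Let $(U,\ovu)$ be a semistable pair over $L$. Let $\sss'_n(r)$ be the complex on $\ovu_{0,\et}$ obtained as the fiber of $p^r-\varphi$, from the $r$-th filtration step of the absolute log-crystalline complex modulo $p^n$ to the whole complex. By definition \cite[\S\S3.2--3.4]{NN}, the theory $\RG_{\syn}(X_h,r)$ is the $h$-sheafification of
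\begin{equation}\label{presheaf}
(U,\ovu)\mapsto\big(\holim_n\RG(\ovu_0,\sss'_n(r))\big)\otimes\Q.
\end{equation}
Put $\Z_p(r)'=(p^aa!)^{-1}\Z_p(r)$, where $a=\lfloor r/(p-1)\rfloor$. We use three facts.
\begin{enumerate}
\item[(i)] The Fontaine--Messing map $\alpha_r:\sss'_n(r)\to i^*\R j_*\Z/p^n(r)'$ is multiplicative and natural in the pair \cite{FM}, \cite[\S3.1]{Ts1}. It comes from maps of sheaves on syntomic-\'etale sites, so it defines a map of presheaves of complexes. Its $h$-sheafification, normalized by $p^{-r}$, induces the period map of \cite[\S4]{NN}. For $\ovk$ this is \cite[Theorem 1.2 and \S1.2]{Ni}. The period map over $K$ is deduced from that over $\ovk$ by Galois descent.
\item[(ii)] For $q\leq r$, the kernel and cokernel of $\mathscr H^q(\alpha_r)$ are killed by a power of $p$ independent of $n$. This is \cite[Theorem 1.1]{CN}, and \cite[\S1.1.3]{CN} for $\ovk$.
\item[(iii)] For $q>r$, the sheaf $\mathscr H^q(\sss'_n(r))$ is killed by $p^{2r}$; cf.\ \cite[Proposition 3.12]{CN}.
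\end{enumerate}
To see (iii), compute $\sss'_n(r)$ locally with de Rham complexes of divided power envelopes. On forms of degree $q\geq r$ we have $\varphi=p^q\varphi_q$, so $p^r-\varphi=p^r(1-p^{q-r}\varphi_q)$. The second factor is bijective for $q>r$. For $q=r$ it is \'etale locally surjective, by Artin--Schreier theory. So $p^r$ kills the kernel of $p^r-\varphi$ in degrees $>r$ and its cokernel in degrees $\geq r$.

\begin{theorem}\label{rational}
For every variety $X$ over $L$ there is a natural quasi-isomorphism $\RG_{\syn}(X,\Z_p(r))\otimes\Q\simeq\RG_{\syn}(X_h,r)$, compatible with products and period maps.
\end{theorem}
\begin{proof}
For a semistable pair consider the natural multiplicative maps
\[
\sss'_n(r)\longleftarrow\tau_{\leq r}\sss'_n(r)\xrightarrow{\ \alpha_r\ }\tau_{\leq r}i^*\R j_*\Z/p^n(r)'\longleftarrow\tau_{\leq r}i^*\R j_*\Z/p^n(r).
\]
By (ii) and (iii), the cohomology sheaves of their cones are killed by a power of $p$ independent of $n$. So the maps become quasi-isomorphisms after applying $(\holim_n\RG(\ovu_0,-))\otimes\Q$. We then divide the middle one by $p^r$.

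By Theorem \ref{main}(1), this identifies the presheaf \eqref{presheaf} with $(U,\ovu)\mapsto\RG_{\syn}(U,\Z_p(r))\otimes\Q$. By Lemma \ref{hdescent}, the latter is the restriction of a bounded below $h$-sheaf on all varieties. Semistable pairs form a base of the $h$-topology \cite[2.5]{Be}. Hence this sheaf is the $h$-sheafification of \eqref{presheaf}.

The identification is multiplicative by construction. On semistable pairs it carries $p^{-r}\alpha_r$ to $\rho_{\syn}$. By (i), it is therefore compatible with the period maps.
\end{proof}

\subsection{What cannot be lifted}
The first obstruction below is the analog of the failure of \'etale descent for integral $p$-adic cohomology in characteristic $p$ \cite{AC}, \cite{ESS}. The second uses Godeaux--Serre varieties, in the spirit of \cite[\S2]{BMS}.

\begin{proof}[Proof of Proposition \ref{nogo}]
(1) Let $K'=K(\mu_p)$, with residue field $k'$. Adjoin a $p$-th root of a uniformizer to get $K''$. The group $G=\mathrm{Gal}(K''/K')\simeq\Z/p$ acts trivially on the residue field $k'$ of $K''$. Descent along $\Spec K''\to\Spec K'$ would give
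\[
\RG(k',\Z_p)\simeq\RG(G,\RG(k',\Z_p)),
\]
with trivial action of $G$. Modulo $p$, the left hand side is bounded and the right hand side is not.

(2) Let $G$ be $\Z/p$ or $\mu_p$ over $V$. There is a relative complete intersection $Y\subset\PP^N_V$ of relative dimension $3$, stable under a linear action of $G$, such that $G$ acts freely on $Y$ and $\sx_G=Y/G$ is smooth and projective \cite[4.2.3]{Ra}. Let $X_G$ be the generic fiber of $\sx_G$.

In both cases $G_K$ acts trivially on $G(\ovk)\simeq\Z/p$. The variety $Y_{\ovk}$ has $H^1=0$, and $H^2=\Z_p(-1)$ is generated by the hyperplane class, which descends to $X_G$. The Hochschild--Serre spectral sequence shows that in degrees $0,1,2$ the cohomology of $X_{G,\ovk}$ is
\[
\Z_p,\qquad0,\qquad\Z/p\oplus\Z_p(-1).
\]
These Galois modules do not depend on $G$.

Suppose that the spectral sequences exist. The case $X=\Spec K$ shows that $H^i_{\mathrm{st}}(\Z_p)=0$ for $i>0$. It follows that
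\[
H^2(\sx_{G,k},\Z_p)=H^2C(X_G)\simeq H^0_{\mathrm{st}}(\Z/p\oplus\Z_p(-1))
\]
is independent of $G$.

Now $H^0(Y_k,\so)=k$ and $H^1(Y_k,\so)=0$, so $Y_k$ is connected and $H^1(Y_k,\Z/p)=0$. For $G=\mu_p$, the map $Y_k\to\sx_{G,k}$ is a universal homeomorphism. Thus $H^1(\sx_{G,k},\Z/p)=0$, and $H^2(\sx_{G,k},\Z_p)$ is torsion free. For $G=\Z/p$, the map is a connected \'etale covering. Then $H^1(\sx_{G,k},\Z/p)\neq0$ while $H^1(\sx_{G,k},\Z_p)=0$, so $H^2(\sx_{G,k},\Z_p)$ has nonzero $p$-torsion. This is a contradiction.
\end{proof}

\section{Syntomic regulators}
We now finish the proof of Theorem \ref{main} and deduce Theorem \ref{lattices}.

\subsection{Integral Chern classes}
\begin{proposition}\label{chern}
For a variety $X$ over $L$ there are functorial maps $c_{i,j}^{\syn}:K_j(X)\to H^{2i-j}_{\syn}(X,\Z_p(i))$. The period map takes them to the \'etale Chern classes. Theorem \ref{rational} takes them to the rational syntomic Chern classes.
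\end{proposition}
\begin{proof}
By Proposition \ref{spectrum}, our theory has the homotopy property and the projective bundle formula. Hence
\[
H^*_{\syn}(B_\bullet GL_l,\Z_p(*))=H^*_{\syn}(\Spec L,\Z_p(*))[x_1,\dots,x_l],
\]
where the $x_i$ are the Chern classes of the universal bundle. Gillet's construction \cite[2.22]{Gi}, applied as in \cite[\S5.1]{NN}, turns the $x_i$ into the maps $c^{\syn}_{i,j}$.

It suffices to check the two compatibilities on the classes $x_i$. The period map is multiplicative and preserves $c_1$, so it takes $x_i$ to the \'etale universal class. The rational syntomic universal class has the same image in \'etale cohomology \cite[\S5.1]{NN}.

By Theorem \ref{main}(5), the period map is bijective on $H^{2a}_{\syn}(\Spec L,\Z_p(a))$ for all $a\geq0$. By the displayed formula it is bijective on $H^{2i}_{\syn}(B_\bullet GL_l,\Z_p(i))$. So the two syntomic universal classes agree rationally.
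\end{proof}

\subsection{Image of syntomic regulators}
\begin{proof}[Proof of Theorem \ref{lattices}]
The module $M=H^i_{\syn}(X,\Z_p(r))$ is derived $p$-complete. By Theorem \ref{rational}, $M\otimes\Q=H^i_{\syn}(X_h,r)$. This space is finite dimensional over $\Q_p$, by its description in terms of Hyodo--Kato and de Rham cohomology \cite[\S3.3]{NN}.

Choose a finitely generated submodule $M'\subset M$ with torsion quotient. The quotient is derived $p$-complete and torsion, so it is killed by some $p^c$ \cite{Bh}. Thus $p^cM\subset M'$. It follows that the torsion submodule $T$ of $M$ is killed by a power of $p$. Moreover, multiplication by $p^c$ embeds $M/T$ in the quotient of $M'$ by its torsion. So $M/T$ is free of finite rank, $M\simeq M/T\oplus T$, and $M/T$ is a lattice in $H^i_{\syn}(X_h,r)$.

Stability under pullbacks and products follows from Theorem \ref{rational}. The claim about Chern classes is Proposition \ref{chern}.

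Finally, if $i\leq r+1$ or $r>\dim X$, then $M$ embeds in the finitely generated module $H^i(X_{\et},\Z_p(r))$. In these cases $T$ is finite.
\end{proof}

\begin{thebibliography}{MRS2}
\bibitem[AC]{AC} T.~Abe, R.~Crew, \emph{Integral $p$-adic cohomology theories}, preprint, 2021.
\bibitem[AI]{AI} T.~Annala, R.~Iwasa, \emph{Motivic spectra and universality of $K$-theory}, arXiv:2204.03434.
\bibitem[BEM]{BEM} T.~Bachmann, E.~Elmanto, M.~Morrow, \emph{$\Af^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.
\bibitem[Be]{Be} A.~Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. 25 (2012).
\bibitem[Bh]{Bh} B.~Bhatt, \emph{Torsion completions are bounded}, J. Pure Appl. Algebra 223 (2019).
\bibitem[BL]{BL} B.~Bhatt, J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BM]{BM} B.~Bhatt, A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).
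\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BO]{BO} S.~Bloch, A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).
\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[CN]{CN} P.~Colmez, W.~Nizio{\l}, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. 208 (2017).
\bibitem[De]{De} F.~D\'eglise, \emph{Bivariant theories in motivic stable homotopy}, Doc. Math. 23 (2018).
\bibitem[DN]{DN} F.~D\'eglise, W.~Nizio{\l}, \emph{On $p$-adic absolute Hodge cohomology and syntomic coefficients, I}, Comment. Math. Helv. 93 (2018).
\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569.
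\bibitem[EHIK]{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).
\bibitem[EM]{EM} E.~Elmanto, M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.
\bibitem[ESS]{ESS} V.~Ertl, A.~Shiho, J.~Sprang, \emph{Integral $p$-adic cohomology theories of open and singular varieties}, preprint, 2021.
\bibitem[FM]{FM} J.-M.~Fontaine, W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. 67 (1987).
\bibitem[GK]{GK} O.~Gabber, S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015).
\bibitem[Gi]{Gi} H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. 40 (1981).
\bibitem[Ha]{Ha} M.~Hauck, \emph{Rational analytic syntomic cohomology}, arXiv:2604.15193.
\bibitem[Hu1]{Hu1} K.~H\"ubner, \emph{The adic tame site}, arXiv:1801.04776.
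\bibitem[Hu2]{Hu2} K.~H\"ubner, \emph{Tame proper base change for discretely ringed adic spaces}, arXiv:2503.13312.
\bibitem[HS]{HS} K.~H\"ubner, A.~Schmidt, \emph{The tame site of a scheme}, Invent. Math. 223 (2021).
\bibitem[Ka1]{Ka1} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem[Ka2]{Ka2} K.~Kato, \emph{Semi-stable reduction and $p$-adic \'etale cohomology}, Ast\'erisque 223 (1994).
\bibitem[Ko]{Ko} A.~Koubaa, \emph{Purity in the tame cohomology}, arXiv:2408.02542.
\bibitem[Lu]{Lu} M.~L\"uders, \emph{$p$-adic tame Tate twists}, arXiv:2407.07979.
\bibitem[Me]{Me} A.~Merici, \emph{Motivic $p$-adic tame cohomology}, arXiv:2408.02499.
\bibitem[MRS1]{MRS1} A.~Merici, K.~R\"ulling, S.~Saito, \emph{A construction of tame sheaves and tame de Rham--Witt cohomology}, arXiv:2605.20858.
\bibitem[MRS2]{MRS2} A.~Merici, K.~R\"ulling, S.~Saito, \emph{Birational and $\mathbf A^1$-invariant lattices in the cohomology of the structure sheaf over non-archimedean fields}, arXiv:2605.22046.
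\bibitem[NN]{NN} J.~Nekov\'a\v{r}, W.~Nizio{\l}, \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}, with appendices by L.~Berger and F.~D\'eglise, Algebra Number Theory 10 (2016); arXiv:1309.7620.
\bibitem[Ni]{Ni} W.~Nizio{\l}, \emph{On uniqueness of $p$-adic period morphisms, II}, Compos. Math. 156 (2020); arXiv:1804.03873.
\bibitem[Ra]{Ra} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979).
\bibitem[Sa]{Sa} K.~Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305.
\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Te]{Te} M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).
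\bibitem[Ts1]{Ts1} T.~Tsuji, \emph{$p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case}, Invent. Math. 137 (1999).
\bibitem[Ts2]{Ts2} T.~Tsuji, \emph{On $p$-adic nearby cycles of log smooth families}, Bull. Soc. Math. France 128 (2000).
\bibitem[Vo]{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\end{thebibliography}
\end{document}
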